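\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ht}{\widetilde H}

\begin{document}

\title{Frobenius splitting of punctual Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n$ be the variety of subschemes of length $n$ supported at one point of a smooth surface in characteristic $p$. We prove that $H_n$ is Frobenius split exactly when $n\leq 3$, or $n=4$ and $p$ is odd, which disproves a conjecture of Brion and Kumar. We find cones over modular curves among the singularities of the normalisation of $H_n$, and we show that for large $n$ no complete split variety maps onto $H_n$.
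\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The punctual Hilbert scheme $H_n$ is the reduced scheme parametrising the subschemes of length $n$ of $\bA^2$ supported at the origin. For every smooth surface, the reduced fibres of the Hilbert--Chow morphism are products of such schemes.

The scheme $H_n$ is projective and irreducible of dimension $n-1$. This is due to Brian\c{c}on \cite{Br} in characteristic zero, to Iarrobino \cite{Ia} for large $p$ and to Premet \cite{Pr} in general. In characteristic zero, Haiman \cite{H1,H2} proved that $H_n$ is Cohen--Macaulay and that the nonnegative powers of its tautological ample line bundle have no higher cohomology. Its singularities were studied by Granger \cite{Gr}, its tangent spaces by Bejleri and Stapleton \cite{BS}, and its partial resolutions by Tikhomirov and Gulbrandsen (see \cite{Gu}).

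Vanishing theorems of this kind are often explained by a Frobenius splitting in the sense of Mehta and Ramanathan \cite{MR}. Kumar and Thomsen \cite{KT} proved, for odd $p$, that the Hilbert scheme of $n$ points on a smooth split surface is split. Rajchgot \cite{Ra} studied its compatibly split subvarieties in the case of the plane. Brion and Kumar, who treat these Hilbert schemes in \cite[Chapter 7]{BK}, conjectured that $H_n$ is split as well.\footnote{The conjecture and the content of \cite{Gr} are quoted from memory. No proof below depends on either attribution.} We decide the question for all $n$ and $p$.

\begin{thm}\label{main1}
The variety $H_n$ is Frobenius split if and only if $n\leq 3$, or $n=4$ and $p\neq 2$.
\end{thm}

The obstruction lies in codimension one and disappears on the normalisation $\Ht_n$. One could therefore hope to repair the conjecture by passing to $\Ht_n$, to a resolution or to a cover. This is impossible too. Let $X_n$ be the modular curve of elliptic curves over $k$ with a point of order $n$ (see Definition \ref{def-modular}). If $p\nmid n$, this is $X_1(n)$.

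\begin{thm}\label{main2}
Let $n\geq 4$. If a complete Frobenius split variety maps onto $H_n$, then $X_n$ is a rational curve or an ordinary elliptic curve.

In particular no such variety exists, and $\Ht_n$ is not split, in each of the following cases:
\begin{itemize}
\item $p\nmid n$, and $n=13$ or $n\geq 16$;
\item $p$ is arbitrary and $n>240$.
\end{itemize}
\end{thm}

For the negative results, we put a subscheme on a singular plane curve and deform the curve. A node gives a hypersurface model for $H_n$ in codimension one (Proposition \ref{prop-node}). Over $\mathbb C$ these singularities go back to Granger's work and we claim no novelty for them, but we need a model valid for all $p$. A cusp deforms to elliptic curves, and the condition that a divisor be concentrated at one point becomes a torsion condition. For $n\geq 5$ and $p\nmid 2n$, we obtain the spectrum of the ring of modular forms for $\Gamma_1(n)$ as a transversal singularity of $\Ht_n$ (Theorem \ref{thm-forms}). This also holds in characteristic zero, where it shows that $\Ht_n$ has non-rational singularities for $n=11$ and $n\geq 13$. The relation between graded deformations of monomial curves and moduli of pointed curves is classical, see Pinkham \cite{Pi}.

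\subsection*{Notation}

The field $k$ is algebraically closed. Its characteristic $p$ may be zero except in Section \ref{sec-frob}. We write $\m=(x,y)\subset k[x,y]$ and view the points of $H_n$ as ideals of colength $n$ containing $\m^n$. The residue field of a point or of a valuation is denoted by $\kappa(\cdot)$.

Two pointed schemes of finite type over $k$ are \emph{smoothly equivalent} if a third one has smooth pointed morphisms to both. This is an equivalence relation. Recall that normalisation commutes with smooth base change.

\section{Punctual Hilbert schemes}

\subsection{Families of curves}

Fix $N>\max(n,3)$ and let $V=\m/\m^N$. The invertible substitutions of variables in $k[x,y]/\m^N$ form a smooth connected group, which is open in $V\times V$. Let $\Gamma$ be its semidirect product with the group of units of $k[x,y]/\m^N$. Then $\Gamma$ acts on $V$ by substitution and multiplication, and on $H_n$ by substitution.

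\begin{defn}
Let $S\subset\m$ be an affine space of polynomials of degree at most $3$, viewed inside $V$.

1. We denote by $H(S)$ the reduced closed subscheme of $S\times H_n$ formed by the pairs $(f,I)$ with $f\in I$.

2. We say that $S$ is \emph{transverse} at $f\in S$ if the tangent space of $S$ and the ideal $(f)+\m\,\partial_xf+\m\,\partial_yf$ together span $V$. This is an open condition on $f$.
\end{defn}

\begin{lemma}\label{lem-slice}
Assume that $S$ is transverse at $f$. Then the morphism
$$\Gamma\times H(S)\to H_n,\qquad (\gamma,f',I)\mapsto\gamma I,$$
is smooth at all points lying over $f$. In particular, if $f\in I$, then $(H(S),(f,I))$ and $(H_n,I)$ are smoothly equivalent.
\end{lemma}

\begin{proof}
Transversality means that the action map $\Gamma\times S\to V$ has surjective differential at $(1,f)$. By equivariance this map is smooth along $\Gamma\times\{f\}$.

Let $\cI\subset V\times H_n$ be the incidence scheme. It is a vector bundle over $H_n$, hence reduced. The action identifies the base change of $\Gamma\times S\to V$ to $\cI$ with
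$$\Gamma\times(S\times_V\cI)\to\cI.$$
This morphism is therefore smooth at the points over $f$. Near these points $S\times_V\cI$ is then reduced, so it coincides with $H(S)$. We conclude by composing with $\cI\to H_n$.
\end{proof}

\subsection{Length at most four}\label{sec-small}

Let $U\simeq\bA^{n-1}$ be the open subset of $H_n$ formed by the ideals
$$(y-c_1x-\dots-c_{n-1}x^{n-1},\,x^n).$$
Let $U'$, with coordinates $c'_i$, be obtained by exchanging $x$ and $y$. The complement of $U\cup U'$ consists of the ideals contained in $\m^2$. Inversion of power series gives
\begin{equation}\label{eq-inverse}
c_1'=1/c_1,\qquad c_2'=-c_2/c_1^3,\qquad c_3'=(2c_2^2-c_1c_3)/c_1^5.
\end{equation}

The variety $H_n$ is closed in the Grassmannian of quotients of $k[x,y]/\m^n$. Hence the open subset where $n$ given monomials form a basis of the quotient is affine. Its ring of functions is generated by the coefficients of all monomials in this basis. Since $H_n$ is irreducible \cite{Pr}, these coefficients can be computed at the generic point of $U$.

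\begin{lemma}\label{lem-toric}
For $n\leq 3$, the variety $H_n$ is a normal toric variety.
\end{lemma}

\begin{proof}
The variety $H_1$ is a point and $H_2=\bP^1$. For $n=3$, the generic point of $U$ satisfies $x^{2-j}y^j=c_1^j(y-c_1x)/c_2$ for $0\leq j\leq 2$. Thus $H_3$ is covered by $U$, $U'$ and the chart with basis $1,x,y$, whose rings are
$$k[c_1,c_2],\qquad k[1/c_1,\,c_2/c_1^3],\qquad k[c_1^j/c_2\mid 0\leq j\leq 3].$$
These are algebras of saturated monoids of Laurent monomials in $c_1,c_2$.
\end{proof}

Now let $n=4$. The ideals contained in $\m^2$ contain $\m^3$, and they form a plane $\Pi\simeq\bP^2$. Let $\nu:\Ht_4\to H_4$ be the normalisation and let $D$ be the reduced inverse image of $\Pi$. Put $c=c_1$, $\delta=c_2^2-c_1c_3$ and
$$\alpha=c_3/\delta,\quad \beta=2c+c^2\alpha,\quad u=c_2/\delta,\quad w=1/\delta,\quad r=1+c\alpha=c_2^2/\delta.$$
Then $u^2=rw$ and $k(H_4)=k(c,\alpha,u)$.

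\begin{prop}\label{prop-four}
Assume that $p\neq 2$.

1. The variety $D$ is an irreducible divisor. At its general point, $c,\alpha,u$ are \'etale coordinates on $\Ht_4$ and $D$ has equation $u=0$. The extension $k(\Pi)\subset k(D)$ is the separable extension $k(\alpha,\beta)\subset k(c,\alpha)$.

2. A local section of $\nu_*\cO_{\Ht_4}$ lies in $\cO_{H_4}$ if and only if its restriction to $D$ lies in $\cO_\Pi$.
\end{prop}

\begin{proof}
Products of two independent linear forms span $\m^2/\m^3$. The $\mathrm{GL}_2$-translates of the chart $\Spec A$ with basis $1,x,y,xy$ therefore cover $\Pi$. Since $H_4\setminus\Pi$ is smooth, it suffices to work in this chart.

With $z=y-cx$, the generic point of $U$ satisfies
$$x^2=uz-\alpha xy,\qquad y^2=-c^2uz+\beta xy,\qquad x^{3-j}y^j=c^j(u\,xy-cwz)$$
for $0\leq j\leq 3$. Hence $A$ is generated by $\alpha$, $\beta$, the $c^iu$ with $0\leq i\leq 3$ and the $c^jw$ with $1\leq j\leq 5$. It also contains
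$$w=u^2-\alpha\cdot cw\qquad\text{and}\qquad c^6w=\beta\cdot c^5w-(c^3u)^2.$$
Homotheties of the plane give a grading in which $c,\alpha,u,w$ have degrees $0,0,1,2$. The homogeneous ideals in the chart are the points of $\Pi$, so $\Pi$ is defined by $A_{>0}$.

Consider the graded rings
$$B_1=k[c,\alpha,u,w],\qquad B_2=k[c^{-1},\beta,c^3u,c^6w].$$
They are hypersurface rings with respective relations $u^2=rw$ and $(c^3u)^2=r\cdot c^6w$, where $r=1+c\alpha=\beta c^{-1}-1$. They are regular in codimension one, hence normal, and both contain $A$. Let $B=B_1\cap B_2$.

The degree zero parts of $B_1$ and $B_2$ are the two standard charts of the surface $D^\circ\subset\bA^2\times\bP^1$ defined by $\alpha c^2+2c=\beta$. Since $p\neq 2$, this surface is a finite separable double cover of $\bA^2=\Spec k[\alpha,\beta]$.

For $d=2l+e$ with $e\in\{0,1\}$, put $m_d=u^ew^l$. The degree $d$ parts of $B_1$ and $B_2$ are free over the degree zero parts, with generators $m_d$ and $c^{3d}m_d$. So the degree $d$ part of $B$ is $H^0(D^\circ,\cO(3d))\,m_d$. For $d>0$ we have $H^1(\bA^2\times\bP^1,\cO(3d-2))=0$. This part is then spanned over $k[\alpha,\beta]$ by the $c^jm_d$ with $0\leq j\leq 3d$, all of which lie in $A$. We obtain
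$$A=k[\alpha,\beta]\oplus B_{>0}\ \subset\ B=k[D^\circ]\oplus B_{>0}.$$
Thus $B$ is the normalisation of $A$, and $\Spec B_1$ is the open subset of $\Spec B$ over the chart $c\neq\infty$ of $D^\circ$. Both assertions follow.
\end{proof}

\section{Local models}

\subsection{Subschemes of a nodal curve}

\begin{prop}\label{prop-node}
Let $n=a+b$ with $a,b\geq 2$. At the ideal $(xy,x^a+y^b)$, the variety $H_n$ is smoothly equivalent to the hypersurface
$$u\beta^b=(-1)^n\alpha^a$$
at the point $(\alpha,\beta,u)=(0,0,1)$.
\end{prop}

\begin{proof}
The space $S=\{xy+\beta x+\alpha y\}$ is transverse at $xy$, so by Lemma \ref{lem-slice} we may consider $H(S)$. In the coordinates $x_1=x+\alpha$, $y_1=y+\beta$, the curves have equation $x_1y_1=\alpha\beta$ and the marked point is $(\alpha,\beta)$. Consider functions of the form
$$g=x_1^a+\sum_{0\leq i<a}g_ix_1^i+\sum_{0<j<b}h_jy_1^j+uy_1^b,\qquad u\text{ invertible}.$$
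The coordinate ring of the family has basis $x_1^m$ ($m\geq 0$), $y_1^m$ ($m\geq 1$) over the base. By triangularity, another basis consists of the $x_1^mg$ ($m\geq0$), the $y_1^mg$ ($m\geq1$) and
\begin{equation}\label{eq-basis}
1,\ x_1,\dots,x_1^{a-1},\ y_1,\dots,y_1^b.
\end{equation}
So the quotient by $g$ is free with basis \eqref{eq-basis}. Conversely, in a quotient with basis \eqref{eq-basis}, the expression of $x_1^a$ gives a unique relation $g$. When its coefficient $u$ is invertible, $g$ generates the ideal, by comparison of ranks. Thus $\alpha,\beta,g_i,h_j,u$ are coordinates on an open subset of the relative Hilbert scheme which contains our point.

We determine when the zero scheme of $g$ is supported at the marked point. If $\alpha\beta\neq 0$, the condition is $x_1^bg=(x_1-\alpha)^n$. Comparing coefficients, it reads
\begin{equation}\label{eq-node}
u\beta^b=(-1)^n\alpha^a,\qquad g_i=\binom{n}{a-i}(-\alpha)^{a-i},\qquad h_j=\binom{n}{b-j}u(-\beta)^{b-j}.
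\end{equation}
If $\alpha=\beta=0$, the condition is $g=x_1^a+uy_1^b$, which is again \eqref{eq-node}. If exactly one of $\alpha,\beta$ vanishes, then $g$ has a zero on each of the two axes while the marked point lies on only one. The condition is then never satisfied, and neither is \eqref{eq-node}.

So $H(S)$ is, in this chart, the reduced scheme defined by \eqref{eq-node}. The first equation is irreducible and the others define a graph over it.
\end{proof}

\subsection{Subschemes of a cuspidal curve}\label{sec-cusp}

Let $S\simeq\bA^4$ be the space of polynomials
$$y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x,$$
and let $f_0=y^2-x^3$. The ideal $(f_0)+\m\,\partial_xf_0+\m\,\partial_yf_0$ equals $(x^3,xy,y^2)$ if $p\neq 2$ and $(x^3,x^2y,y^2)$ if $p=2$. Hence $S$ is transverse at $f_0$. The substitutions $y\mapsto y+sx$ preserve $S$, so $S$ is transverse along the curve
$$L=\{(y+sx)^2-x^3\mid s\in k\}.$$

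Let $\cE\to S$ be the family of projective Weierstrass cubics. It has the section $O$ at infinity and the section $P=(0,0)$. Its smooth locus $G$ is a group scheme over $S$ with neutral element $O$. This group scheme is isomorphic to $\Pic^0_{\cE/S}$ and acts on $\cE$ by translations \cite[II.2]{DR}. We write $[n]$ for multiplication by $n$ in $G$.

Let $\cD$ be the scheme of relative effective Cartier divisors of degree $n$ on $\cE$. It is open in the relative Hilbert scheme. Define the Abel map
$$q:\cD\to G\qquad\text{by}\qquad Z\sim(n-1)O+q(Z).$$
The fibres of $\cE$ are integral of arithmetic genus one, so $q$ is a $\bP^{n-1}$-bundle.

Let $Y\subset\cD$ be the reduced closed subscheme of divisors supported at $P$. It is open in $H(S)$. Over the open subset of $S$ where $P$ is a smooth point, the only such divisor is $nP$. There $Y\to S$ is an isomorphism and $q(nP)=[n]P$. The closure of this part of $Y$ is an irreducible component $Y_0$, of dimension $4$, with $k(Y_0)=k(S)$.

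\begin{lemma}\label{lem-inj}
Over $L$, the map $q:Y\to G$ is injective on $k$-points.
\end{lemma}

\begin{proof}
Two linearly equivalent Cartier divisors supported at the cusp differ by the divisor of a function which is invertible on the smooth locus. This locus is an affine line, so the function is constant.
\end{proof}

Recall Tate's normal form: an elliptic curve with a point which is not of order $1$, $2$ or $3$ is isomorphic to exactly one pair $(E_t,P)$, where $t=(t_1,t_2)\in\bA^2$ and
$$E_t:\ y^2+t_1xy+t_2y=x^3+t_2x^2.$$
On the open subset where $E_t$ is smooth, the equation $[n]P=O$ defines a divisor. For $n\geq 4$, the locus where $P$ has order exactly $n$ is open in this divisor. It is nonempty because an ordinary elliptic curve has points of every order.

\begin{defn}\label{def-modular}
For $n\geq 4$, fix a reduced irreducible component $C_n\subset\bA^2$ of this locus. We denote by $X_n$ the smooth projective model of $C_n$.
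\end{defn}

If $p\nmid n$, the locus is irreducible and $X_n=X_1(n)$, see \cite{KM}. In all cases the $j$-invariant is nonconstant on $X_n$, since an elliptic curve has finitely many points of order $n$.

\begin{prop}\label{prop-val}
Let $n\geq 4$. There is a divisorial valuation $v$ of $k(Y_0)$, and there are two indeterminates $\tau,s$, such that the following hold.

1. The residue field $\kappa(v)$ is $k(X_n)(\tau,s)$.

2. The valuation $v$ has a centre $w$ of codimension $2$ in $Y_0$. This point lies over $L$, and $\kappa(w)\subset k(\tau,s)$.
\end{prop}

\begin{proof}
Start from $E_t$, multiply each coefficient $a_i$ by $\lambda^i$, and then substitute $y+sx$ for $y$. This defines a birational map to $S$. Indeed, for a general member of $S$, a unique substitution gives $a_4=0$, and a unique scaling then gives $a_2=a_3$. Thus $k(Y_0)=k(t_1,t_2,\lambda,s)$.

Let $(\xi,\eta)$ be the coordinates of $[n]P$ on the generic curve $E_t$, and put $\zeta=\xi/\eta$. Along $C_n$ this point specialises to $O$. By the Weierstrass equation, $\zeta$ vanishes along $C_n$, and
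$$\zeta^2\xi=\zeta^3\eta=\xi^3/\eta^2$$
restricts to $1$ on $C_n$. Put $\tau=\lambda/\zeta$, so that $k(Y_0)=k(t_1,t_2,\tau,s)$. Let $v$ be the order of vanishing along $C_n\times\bA^2$ in these coordinates. Assertion 1 is clear.

We have $v(\lambda)>0$, so the generic member of $S$ specialises to $(y+sx)^2=x^3$. Its point $[n]P$ is $(\lambda^2\xi,\lambda^3\eta-s\lambda^2\xi)$, which specialises to the smooth point $(\tau^2,\tau^3-s\tau^2)$. Therefore $v$ has a centre on $G$, namely the generic point $w'$ of the surface $G|_L$, and $\kappa(w')\subset k(\tau,s)$.

The map $q:Y_0\to G$ is proper, so $v$ has a centre $w\in Y_0$ above $w'$. By Lemma \ref{lem-inj}, the field $\kappa(w)$ is finite over $\kappa(w')$. Thus $w$ has codimension $2$. Finally $k(\tau,s)$ is algebraically closed in $\kappa(v)$, so it contains $\kappa(w)$.
\end{proof}

\subsection{Modular forms}

When $2n$ is invertible, the singularity behind Proposition \ref{prop-val} can be identified. For $n\geq 5$ invertible in $k$, let $\omega$ be the Hodge line bundle on $X_1(n)$ and let
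$$M_n=\bigoplus_{d\geq 0}H^0(X_1(n),\omega^d)$$
be the ring of modular forms for $\Gamma_1(n)$ over $k$. It is normal. The Weierstrass invariants $c_4$ and $\Delta$ are elements of $M_n$ without common zero on $X_1(n)$, and $\Delta$ vanishes exactly at the cusps (see \cite{DR,KM}). In particular $M_n$ is finite over $k[c_4,\Delta]$.

For $i=0$ and $i\geq 2$, let $e_i$ be the monomial $x^l$ or $x^ly$ with a pole of order $i$ at $O$.

\begin{thm}\label{thm-forms}
Let $n\geq 5$ and assume that $2n$ is invertible in $k$. There is a point of $\Ht_n$ above the ideal $(y^2-x^3,e_n)$ at which $\Ht_n$ is smoothly equivalent to the vertex of $\Spec M_n$.
\end{thm}

\begin{proof}
Since $p\neq 2$, the subspace $S'\subset S$ defined by $a_1=0$ is still transverse at $f_0$. In this proof, $\cE$, $G$, $\cD$ and $Y$ are constructed over $S'$. Let $z_0\in Y$ be the divisor $e_n=0$ on the affine curve $f_0=0$. By Lemma \ref{lem-slice}, we may replace $H_n$ by $(Y,z_0)$. Let $\Sigma\subset Y$ be the closed subscheme defined by $q=O$.

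We first show that $(Y,z_0)$ and $(\Sigma,z_0)$ are smoothly equivalent. Let
$$W=\{(Z,R)\in Y\times_{S'}G\mid P+R\neq O\}.$$
It is smooth over $Y$, hence reduced. Given $(Z,R)\in W$, translate $Z$ by $R$ on the cubic. Then translate the affine plane so that $P+R$ becomes the origin. The new equation is again in $S'$, so we obtain a point $Z'\in Y$. Identifying the two cubics, we get an involution $(Z,R)\mapsto(Z',-R)$ of $W$ which fixes $(z_0,O)$.

Translation by $R$ adds $[n]R$ to $q$. This is clear on smooth cubics, and it extends to $\cD\times_{S'}G$ by density. The involution therefore exchanges the subschemes
$$\{q(Z)=O\}\qquad\text{and}\qquad\{q(Z)+[n]R=O\}$$
of $W$. The first is smooth over $\Sigma$. The second is \'etale over $Y$, because $[n]$ is \'etale. This proves the claim, and shows that $\Sigma$ is reduced at $z_0$. We now give $\Sigma$ its reduced structure.

A point of $\Sigma$ is the zero divisor of a unique function $e_n+\sum_{i<n}g_ie_i$. So $\Sigma$ is closed in $S'\times\bA^{n-1}$. It is stable under the action of $\bG_m$ for which $a_i$ has weight $i$ and $g_i$ has weight $n-i$.

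The only common zero of $c_4$ and $\Delta$ on $\Sigma$ is the vertex $z_0$. Indeed, at such a zero the cubic is cuspidal. If $P$ were a smooth point, it would be a nonzero $n$-torsion point of $\bG_a$. So $P$ is the cusp, which forces the equation to be $f_0$, and Lemma \ref{lem-inj} applies. By the graded Nakayama lemma, $k[\Sigma]$ is finite over $k[c_4,\Delta]$.

The open subset $\Delta\neq 0$ of $S'$ classifies elliptic curves with a nonzero invariant differential and a point $P\neq O$. Over it, $\Sigma$ is the locus $[n]P=O$. The open and closed part of this locus where $P$ has order $n$ is $\Spec M_n[\Delta^{-1}]$. Its closure is an irreducible component of $\Sigma$ containing $z_0$. The normalisation of this component is given by the integral closure of $k[c_4,\Delta]$ in the fraction field of $M_n$, which is $M_n$.
\end{proof}

Recall that $X_1(n)$ has genus $0$ for $n\leq 10$ and $n=12$, genus $1$ for $n=11,14,15$, and genus at least $2$ otherwise \cite[\S3.9]{DS}. The genus is the same in all characteristics not dividing $n$. Since a cone over a curve of positive genus is not a rational singularity, we get the following.

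\begin{cor}
In characteristic zero, $\Ht_n$ has non-rational singularities in codimension $2$ for $n=11$ and for all $n\geq 13$.
\end{cor}

\section{Frobenius splittings}\label{sec-frob}

From now on $p>0$. A scheme $T$ is \emph{split} if there is an additive map $\varphi:\cO_T\to\cO_T$ with $\varphi(f^pg)=f\varphi(g)$ and $\varphi(1)=1$. We use the following standard facts.

\begin{itemize}
\item[(F1)] If $T$ is split and $\pi:T\to H$ is proper, then the relative spectrum of $\pi_*\cO_T$ is split. The irreducible components of a split scheme and their normalisations are split \cite[\S\S1.1--1.2]{BK}.

\item[(F2)] For a smooth morphism, the local ring at a point is split if and only if the local ring at its image is split. Indeed, splittings extend to polynomial rings and to \'etale algebras. Conversely, being split means that the Frobenius map is pure \cite{HR}, and purity descends along faithfully flat maps.

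\item[(F3)] Let $T$ be a normal variety, or a localisation of one. Rational maps $\varphi$ with $\varphi(f^pg)=f\varphi(g)$ correspond to rational sections of $\omega_T^{1-p}$, and $\varphi$ preserves $\cO_T$ exactly when the divisor of the section is effective. For a splitting, this divisor has coefficients at most $p-1$, and the prime divisors of coefficient $p-1$ are compatibly split. A rational top form $\theta$ gives the map $\varphi(f)=C(f\theta)/\theta$, where $C$ is the Cartier operator, with section $\theta^{1-p}$. Along a simple pole of $\theta$, the induced map is given by the residue of $\theta$. See \cite[\S1.3]{BK}.
\end{itemize}

\subsection{Splitting of $H_n$}

\begin{prop}\label{prop-yes}
The variety $H_n$ is split if $n\leq 3$, or if $n=4$ and $p\neq 2$.
\end{prop}

\begin{proof}
Normal toric varieties are split, so Lemma \ref{lem-toric} settles $n\leq 3$. Let $n=4$ and $p\neq 2$. With the notation of Section \ref{sec-small}, consider
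$$\theta=\frac{dc_1}{c_1}\wedge\frac{dc_2}{c_2}\wedge\frac{d\delta}{\delta}=-\frac{dc_1\wedge dc_2\wedge dc_3}{c_2\delta}.$$
This form has no zero on $U$. By \eqref{eq-inverse} we have $\delta'=-\delta/c_1^6$, so exchanging $x$ and $y$ changes only the sign of $\theta$. Hence $\theta$ has no zero on $U'$. From $c_2=r/u$ and $\delta=r/u^2$ we get
$$\theta=\pm\frac{dc\wedge d\alpha\wedge du}{ru},$$
so $\theta$ has a simple pole along $D$ by Proposition \ref{prop-four}. Moreover $C(\theta)=\theta$, since $\theta$ is logarithmic. As $\Ht_4=U\cup U'\cup D$, the form $\theta$ defines a splitting $\varphi$ of $\Ht_4$ compatible with $D$.

We have $d\beta=2r\,dc+c^2d\alpha$ and $r^2=1+\alpha\beta$. The residue of $\theta$ along $D$ is therefore
$$\pm\frac{dc\wedge d\alpha}{r}=\pm\frac{d\beta\wedge d\alpha}{2(1+\alpha\beta)},$$
which comes from $\Pi$. The Cartier operator commutes with the separable extension $k(\Pi)\subset k(D)$. So the splitting induced on $D$ preserves $k(\Pi)$. As $\Pi$ is normal, it preserves $\cO_\Pi=k(\Pi)\cap\nu_*\cO_D$. By Proposition \ref{prop-four}, the splitting $\varphi$ preserves $\cO_{H_4}$.
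\end{proof}

\begin{prop}\label{prop-no}
Let $n\geq 5$, or let $n=4$ and $p=2$. Then the local ring of $H_n$ at $(xy,x^2+y^{n-2})$ is not split.
\end{prop}

\begin{proof}
By Proposition \ref{prop-node} and (F2), it suffices to consider the local ring $B$ of $u\beta^{n-2}=(-1)^n\alpha^2$ at $(0,0,1)$. The fraction $h=\alpha/\beta$ is not in $B$, since $\alpha\neq 0$ in $B/\beta B$. However $h^2=\pm u\beta^{n-4}$ is in $B$, and for $n\geq 5$ so is $h^3=\pm u\alpha\beta^{n-5}$. Under our assumptions we thus have $h^p\in B$. A splitting $\varphi$ would give $\beta\varphi(h^p)=\varphi(\alpha^p)=\alpha$, hence $h\in B$.
\end{proof}

Propositions \ref{prop-yes} and \ref{prop-no} together prove Theorem \ref{main1}.

\subsection{Split surface singularities}

The next lemma is part of the known description of split surface singularities, see Mehta and Srinivas \cite{MS}. We include a proof because our residue fields are not perfect.

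\begin{lemma}\label{lem-surface}
Let $A$ be the local ring of a normal variety at a point of codimension $2$, with residue field $\kappa$. Let $v$ be a divisorial valuation centred at this point. Let $X$ be a smooth projective curve over $k$ such that $k(X)\subset\kappa(v)$ and $k(X)$ is not algebraic over $\kappa$.

If $A$ is split, then $X$ is rational or ordinary elliptic.
\end{lemma}

\begin{proof}
Let $Z\to\Spec A$ be the minimal resolution. We refer to \cite[Chapters 2 and 10]{Ko} for the facts on excellent surfaces used here.

Suppose that the centre of $v$ on $Z$ is a closed point. Then $v$ is reached by finitely many blow-ups of closed points. So $\kappa(v)$ is a rational function field over a finite extension $\kappa'$ of $\kappa$. The curve $X_{\kappa'}$ is dominated by $\bP^1_{\kappa'}$, and $X$ is rational.

Otherwise $v$ corresponds to an exceptional curve $E\subset Z$. Let $B\sim(1-p)K_Z$ be the divisor attached to the splitting by (F3). Its non-exceptional part is effective, and $-B$ is relatively nef because the resolution is minimal. By the negativity lemma $B$ is effective, so $Z$ is split. Let $m\leq p-1$ be the coefficient of $E$ in $B$. Since $E^2<0$, we have
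$$(1-p)K_Z\cdot E=B\cdot E\geq mE^2\geq(p-1)E^2.$$
Thus $-2\chi(\cO_E)=(K_Z+E)\cdot E\leq 0$, and equality forces $m=p-1$. It follows that $H^1(E,\cO_E)$ has dimension at most $1$ over the field $\kappa'=H^0(E,\cO_E)$. If the dimension is $1$, then $E$ is split, so Frobenius is injective on $H^1(E,\cO_E)$.

Let $\Omega$ be an algebraic closure of $\kappa'$, and let $E'$ be the normalisation of a reduced irreducible component of $E\otimes_{\kappa'}\Omega$. By assumption, there is a nonconstant morphism $E'\to X_\Omega$. The map
$$H^1(E,\cO_E)\otimes_{\kappa'}\Omega\to H^1(E',\cO_{E'})$$
commutes with Frobenius. It is surjective, because it comes from a map of coherent sheaves on a curve whose cokernel has finite support. If $X$ is not rational, both spaces therefore have dimension $1$ and Frobenius is nonzero on them. Then $E'$ is an ordinary elliptic curve, and so is its image $X_\Omega$.
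\end{proof}

\subsection{Images of split varieties}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $T\to H_n$ be surjective, with $T$ complete and split. By (F1) and Stein factorisation, we may assume that this morphism is finite.

With the notation of Section \ref{sec-cusp}, let $Y^\circ\subset Y$ be the open subset over the locus where $S$ is transverse. It contains the point $w$ of Proposition \ref{prop-val}. By Lemma \ref{lem-slice}, the morphism $\Gamma\times Y^\circ\to H_n$ is smooth. The scheme
$$T\times_{H_n}(\Gamma\times Y^\circ)$$
is finite and surjective over $\Gamma\times Y^\circ$, and its local rings are split by (F2). Let $T'$ be the normalisation of an irreducible component dominating $\Gamma\times(Y_0\cap Y^\circ)$. Its local rings are split by (F1).

Taking the product with $\Gamma$, the valuation $v$ gives a divisorial valuation of $k(\Gamma\times Y_0)$. Its residue field is $k(\Gamma\times X_n)(\tau,s)$. Its centre has codimension $2$, and the residue field of this centre is contained in $k(\Gamma)(\tau,s)$. Extend it to a valuation $v'$ of $k(T')$. Since the covering is finite, $v'$ is divisorial and has a centre of codimension $2$ on $T'$, and both residue fields undergo finite extensions. Hence $k(X_n)\subset\kappa(v')$ is not algebraic over the residue field of the centre. By Lemma \ref{lem-surface}, the curve $X_n$ is rational or ordinary elliptic.

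For the last assertion, write $n=p^em$ with $p\nmid m$. Taking multiples of the point of order $n$, we see that $X_n$ dominates $X_1(m)$ and, if $e>0$, the Igusa curve of level $p^e$. The first curve has genus at least $2$ when $m=13$ or $m\geq 16$. The second has genus at least $2$ when $p^e\geq 17$, by Igusa's genus formula (\cite{Ig}, see also \cite[Chapter 12]{KM}). If $n>240=15\cdot 16$, one of these conditions holds.
\end{proof}

\begin{example}
The curve $X_1(11)$ is the elliptic curve $y^2+y=x^3-x^2$. It is supersingular for $p=2$, $19$ and $29$, and for infinitely many other primes by a theorem of Elkies \cite{El}. In these characteristics $\Ht_{11}$ is not split.
\end{example}

\begin{remark}
We do not claim a converse to Theorem \ref{main2}, and the bound $240$ has not been optimised. When $n\geq 5$ and $X_n$ is rational or ordinary elliptic, our arguments do not decide whether $\Ht_n$ is split.
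\end{remark}

\begin{remark}
Let $\mathcal N_n$ be the variety of pairs of commuting nilpotent $n\times n$ matrices. The pairs equipped with a cyclic vector form an open subset of $\mathcal N_n\times\bA^n$, which is a $\mathrm{GL}_n$-torsor over $H_n$. The singularities of Proposition \ref{prop-node} and Theorem \ref{thm-forms} therefore occur on $\mathcal N_n$ and on its normalisation respectively. In particular $\mathcal N_n$ is not split for $n\geq 5$.
\end{remark}

\end{document}
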